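\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Om}{\Omega_{\hat\theta}}
\newcommand{\ip}{\mathbin{\lrcorner}}

\title{Special Lagrangians from tropical curves\\ by orthogonal projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chiu, Li and Lin proved that locally planar tropical curves in $\R^n$ are limits of rescaled projections of special Lagrangians in $T^*T^n$. We give a short, self-contained proof. The gluing error and the nonlinear terms are exact forms. Once they are measured through their primitives, the linearized equation is solved by an orthogonal projection in $L^2$, whose norm does not depend on the lengths of the necks. No weighted spaces, Fredholm theory or parametrix are needed.
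\end{abstract}

\section{Introduction}

A real $n$-dimensional submanifold of a Calabi-Yau $n$-fold $(X,\omega,\Omega)$ is called special Lagrangian of phase $\hat\theta$ when $\omega$ and $\im(e^{-i\hat\theta}\Omega)$ both vanish on it \cite{HL}. The Strominger-Yau-Zaslow proposal \cite{SYZ} leads one to expect that, when $X$ is fibred by small special Lagrangian tori, other special Lagrangians should lie over tropical subvarieties of the base. The flat model of such a fibration is
\[
\pi:X=T^*T^n\to B=\R^n,\qquad \pi(\theta,\mu)=\mu,
\]
where the angles $\theta_j$ have period $2\pi$, the base carries a constant Euclidean metric $(g_{jk})$, and
\[
\omega=\sum_j d\theta_j\wedge d\mu_j,\qquad
\Omega=\bigwedge_{j=1}^n\Big(d\theta_j+i\sum_k g_{jk}\,d\mu_k\Big).
\]

The purpose of this paper is a simpler proof of the following theorem of Chiu, Li and Lin \cite[Thm.~1.1]{CLL}.

\begin{thm}\label{thm:tropical}
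Fix $n\ge2$ and $\hat\theta\in(0,\pi)$. Suppose that $\Gamma=h(G)\subset\R^n$, where $(G,h)$ is a locally planar tropical curve (Def.~\ref{def:tropical}). For every sufficiently large $T$ there is a properly immersed special Lagrangian $L_T$ of phase $\hat\theta$ in $T^*T^n$ such that, in the Hausdorff distance,
\[
d_H\big(T^{-1}\pi(L_T),\Gamma\big)\le C/T .
\]
If $\Gamma$ lies in an affine plane near each of its points, for instance if $h$ is injective or $n=2$, then $L_T$ can be chosen embedded.
\end{thm}

The map $h$ need not be injective, and the cylinders over two crossing edges intersect. Gluing therefore yields immersed submanifolds in general, both here and in \cite{CLL}, and we read the word ``submanifold'' in \cite{CLL} in this sense.

Lagrangian lifts of tropical varieties go back to Matessi \cite{Matessi} and Mikhalkin \cite{Mikhalkin}. A converse to the theorem, on limits of special Lagrangians with volume bounds, was recently obtained by Li \cite{Li}. We use the same local models as \cite{CLL}, including their centring and phase conditions, and prove what we need about them.

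The simplification is in the analysis. In \cite{CLL} the linearized operator is inverted on weighted spaces. This takes Lockhart-McOwen theory on each vertex model, a linear system on the graph to cancel the local cokernels, a parametrix, and a weight tuned to the ratios of the edge lengths. We replace all of these by one observation: if the right hand sides are written as $d\sigma$ and $d\tau$, then the solution is obtained from $\sigma$ and $\tau$ by orthogonal projection. The nonlinear terms have the same form, so the iteration closes with constants that depend only on the local geometry. The approximate solution need not be Lagrangian, so no Weinstein neighbourhood is required either.

\begin{rmk}
The ingredients have precedents. The exactness of the two special Lagrangian equations is the basis of McLean's deformation theory \cite{McLean}, and the method of orthogonal projection is Weyl's \cite{Weyl}. We took the idea of measuring an error by the $L^2$ norm of a primitive, with only local bounds on the geometry, from Joyce's existence theorem for $G_2$-structures \cite[Thm.~11.6.1]{Joyce}. The closest result to our Thm.~\ref{thm:main} that we know is due to Talbot \cite{Talbot}, who perturbs closed submanifolds on which $\omega$ and $\im\Omega$ are small and exact. His smallness threshold depends on the submanifold, and in his gluing theorem the inverse of $d+d^*$ is bounded by a power of the neck length.
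\end{rmk}

The paper is organized as follows. Section~\ref{sec:models} describes the models for edges and vertices. Section~\ref{sec:approx} joins them and writes down explicit primitives for the error. Section~\ref{sec:perturb} proves the perturbation theorem and deduces Thm.~\ref{thm:tropical}.

\section{Local models}\label{sec:models}

Write $\langle\cdot,\cdot\rangle$ for the inner product $(g_{jk})$ on $B$, and put $x=g^{-1}\theta$ and $z=x+i\mu$. Then $X=\C^n/\Lambda$ with $\Lambda=2\pi g^{-1}\Z^n$. From now on, components are taken in a positively oriented orthonormal basis of $B$. After dividing $\Omega$ by a positive constant, we have
\[
\omega=\sum dx_j\wedge d\mu_j,\qquad \Om:=e^{-i\hat\theta}\Omega=e^{-i\hat\theta}dz_1\wedge\dots\wedge dz_n .
\]
Since $\sin\hat\theta\neq0$, we can introduce coordinates $a\in B/\Lambda$ and $b\in B$ by
\[
z=a+e^{i\hat\theta}b,\qquad\text{so that}\quad \mu=b\sin\hat\theta .
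\]
For each $m$ in the lattice $\Z^n\subset B$, the function $e^{i\langle m,a\rangle}$ is well defined on $X$.

\subsection{Tropical curve}

\begin{Def}[\cite{CLL}]\label{def:tropical}
Let $G$ be a finite connected graph, in which edges are either internal (segments) or external (rays). Let $h:G\to B$ be continuous and map each edge affinely onto a segment or ray of rational direction. For an oriented edge $e$, let $f_e\in\Z^n$ be the primitive vector along $h(e)$. Let $E_v$ be the set of edges at a vertex $v$, oriented away from $v$. The pair $(G,h)$ is a \emph{locally planar tropical curve} if, for every $v$,
\[
|E_v|\ge3,\qquad \sum_{e\in E_v}f_e=0,\qquad \dim\operatorname{span}\{f_e:e\in E_v\}=2 .
\]
\end{Def}

We call $(G,h)$ \emph{separated} if distinct vertices have distinct images, no vertex maps into the interior of an edge, and any two edges whose interiors meet in $B$ have the same image.

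If $\Gamma$ lies in a plane near each of its points, then it has a separated, locally planar parametrization. Indeed, subdivide the edges at the images of the vertices and at the points where non-parallel edges cross, and then identify vertices with equal images. This preserves the balancing condition $\sum f_e=0$, and the directions at each new vertex span exactly a plane.

\subsection{Edge model}

Given a primitive $f\in\Z^n$ and a \emph{phase} $\phi\in\R$, define
\begin{equation}\label{eq:cyl}
Z(f,\phi)=\{\,b\in\R f,\ e^{i\langle f,a\rangle}=-e^{i\phi}\,\}\cong T^{n-1}\times\R .
\end{equation}
This cylinder projects onto the line $\R f$. Its tangent space is $f^\perp\oplus e^{i\hat\theta}\R f$, so it is special Lagrangian of phase $\hat\theta$. Note that $Z(-f,-\phi)=Z(f,\phi)$. The cylinder settles the case where $G$ is a line, so we assume that $G$ has vertices.

\subsection{Vertex model}

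Fix a vertex $v$. Let $P$ be the plane spanned by the $f_e$ for $e\in E_v$, and choose the basis of $B$ so that its first two vectors span $P$. On $Y=\{b\in P\}\subset X$, put
\[
\zeta_1=b_2+ia_1,\qquad \zeta_2=-b_1+ia_2,\qquad \Upsilon=d\zeta_1\wedge d\zeta_2 .
\]
Then $\Upsilon=(db_1\wedge db_2-da_1\wedge da_2)-i(da_1\wedge db_1+da_2\wedge db_2)$. Substituting $z=a+e^{i\hat\theta}b$ gives the hyperk\"ahler rotation formulae
\begin{equation}\label{eq:HK}
\omega|_Y=-\sin\hat\theta\,\im\Upsilon,\qquad
\im\Om|_Y=\sin\hat\theta\,\re\Upsilon\wedge da_3\wedge\dots\wedge da_n .
\end{equation}
Write $m\wedge b=m_1b_2-m_2b_1$. For $m\in P\cap\Z^n$, define
\[
w^m=e^{m_1\zeta_1+m_2\zeta_2}=e^{m\wedge b+i\langle m,a\rangle}.
\]
These are the monomials of a fibration $w:Y\to(\C^*)^2$ with fibre $T^{n-2}$. By \eqref{eq:HK}, the preimage of any smooth holomorphic curve is special Lagrangian. For example, $Z(f,\phi)=\{w^f=-e^{i\phi}\}$ when $f\in P$.

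Placed head to tail in counterclockwise order, the vectors $f_e$ bound a convex lattice polygon $\Delta\subset P$, with one corner at $0$. Label each side by its primitive direction $f$, and let $m_f$ be its initial corner. For $\phi$ in
\[
\Phi_v=\Big\{\phi\in\R^{E_v}:\sum_e\phi_e=0\Big\},
\]
let $F_\phi=\sum c_mw^m$ be the Laurent polynomial supported on $\partial\Delta$, with $c_0=1$, whose terms on the side $f$ add up to
\begin{equation}\label{eq:side}
c_{m_f}w^{m_f}\prod_{e:\,f_e=f}\big(1+e^{-i\phi_e}w^f\big).
\end{equation}
This determines the coefficients one side after another. It is consistent on returning to $0$, because $\prod_e e^{-i\phi_e}=1$.

Call $\phi$ \emph{good} if $0$ is a regular value of $F_\phi$ on $(\C^*)^2$ and each of the products in \eqref{eq:side} has distinct roots. For good $\phi$, the \emph{vertex model} is the embedded special Lagrangian
\[
L_v=\{F_\phi=0\}\subset Y .
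\]

\begin{eg}
If $v$ is trivalent, with directions $f_1,f_2,f_3$ in counterclockwise order, then $\phi=0$ is good and $F_0=1+w^{f_1}+w^{f_1+f_2}$.
\end{eg}

\begin{lem}\label{lem:good}
There is a real analytic function on $\Phi_v$, not identically zero, such that $\phi$ is good wherever the function is nonzero.
\end{lem}

\begin{proof}
Let $W$ be the space of Laurent polynomials supported on $\partial\Delta$. At a given point $w$, the equations $F(w)=0$ and $dF(w)=0$ are three independent linear conditions on $F\in W$, since $\partial\Delta$ is not contained in a line. The pairs $(F,w)$ satisfying them thus form a variety of dimension $\dim W-1$. Hence some nonzero homogeneous polynomial $D$ on $W$ vanishes at every $F$ that has a singular zero.

Now let $\phi$ range over $\Phi_v\otimes\C$. Factoring along each side shows that every $F\in W$ with nonzero corner coefficients is a multiple of some $F_\phi$. So the entire function $D(F_\phi)$ is not identically zero, and neither is its restriction to $\Phi_v$. Multiply it by the functions $e^{i\phi_e}-e^{i\phi_{e'}}$, for all $e\ne e'$ with $f_e=f_{e'}$. None of these vanishes identically, as $|E_v|\ge3$.
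\end{proof}

For $e\in E_v$, complete $f_e$ to a basis $(f_e,f_e')$ of $P\cap\Z^n$ with $f_e\wedge f_e'>0$, using the same $f'_e$ for edges with the same $f_e$. The end $e$ is described in the coordinates
\[
p=w^{f_e},\qquad q=w^{f_e'},\qquad t=-\log|q| .
\]
On $Z(f_e,\phi_e)$ we have $b=sf_e$ and $t=s\,(f_e\wedge f_e')$ with $s\in\R$. So $t$ is a linear coordinate along the cylinder, increasing in the direction $f_e$.

\begin{lem}\label{lem:ends}
If $\phi$ is good, then $L_v$ is the union of a compact set and of disjoint ends
\begin{equation}\label{eq:end}
\{\,p=-e^{i\phi_e}e^{\psi_e(q)},\ t>t_0\,\},\qquad e\in E_v,
\end{equation}
where $\psi_e$ is holomorphic near $q=0$ and $\psi_e(0)=0$.
\end{lem}

\begin{proof}
Let $f=f_e$. The vector $f_e'$ points into $\Delta$ from the side $f$. Therefore $c_{m_f}^{-1}w^{-m_f}F_\phi$ is a polynomial in $p^{\pm1}$ and $q$, whose value at $q=0$ is the product in \eqref{eq:side}. This product has a simple root at $p=-e^{i\phi_e}$. By the implicit function theorem, the zero set near $(p,q)=(-e^{i\phi_e},0)$ is a graph \eqref{eq:end}. For large $t_0$ these graphs are disjoint, since they differ either in direction or in the root.

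It remains to show that any sequence in $L_v$ with $|b|\to\infty$ has a subsequence in one of these graphs. We may assume $b/|b|\to\hat b$. Consider the face of $\Delta$ on which $m\wedge\hat b$ is maximal. As $\log|w^m|=m\wedge b$, the monomials off this face are negligible compared with those on it. Since $F_\phi=0$ along the sequence, the face cannot be a corner. So it is a side $f$, and $\hat b=f/|f|$. It follows that $q\to0$ and that the product in \eqref{eq:side} tends to zero. A subsequence of $p$ then converges to one of its roots.
\end{proof}

The real and imaginary parts of $\log p$ and $\log q$, together with $a_3,\dots,a_n$, are local affine coordinates on $Y$. The end \eqref{eq:end} is therefore a graph over half of $Z(f_e,\phi_e)$, and the graphing function $\psi_e(q)$ is $O(e^{-t})$ with all its derivatives.

\section{Approximate special Lagrangian}\label{sec:approx}

\subsection{Matching the phases}

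A \emph{flow} on $G$ is a real function $\phi$ on oriented edges that changes sign with the orientation and restricts to an element of $\Phi_v$ at every vertex $v$.

\begin{lem}\label{lem:flow}
There is a flow that is good at every vertex.
\end{lem}

\begin{proof}
We first show that restriction from flows to $\Phi_v$ is surjective. Given $e\in E_v$, walk from $v$ along $e$, so that the height $\langle f_e,h(\cdot)\rangle$ increases. At each vertex we reach, the balancing condition provides an outgoing edge on which the height again increases strictly. The path never revisits a vertex, so it ends with an external edge. Let $\gamma_e$ be equal to $1$ on the edges of this path, $-1$ on their reverses, and $0$ elsewhere. For any $\phi\in\Phi_v$, the sum $\sum_{e\in E_v}\phi_e\gamma_e$ is a flow that restricts to $\phi$.

The functions of Lemma~\ref{lem:good} thus pull back to finitely many nonzero real analytic functions on the vector space of flows. Their product is nonzero somewhere.
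\end{proof}

We fix such a flow, and hence the models $L_v$. They do not depend on $T$.

\subsection{Joining the models}

\begin{prop}\label{prop:approx}
For all large $T$ there is a proper immersion $\iota:M\to X$ of an $n$-manifold with the following properties. The positive constants $c,C,K_j$ are independent of $T$.
\begin{enumerate}
\item[(a)] $d_H(\pi\iota(M),T\Gamma)\le C$.
\item[(b)] The second fundamental form satisfies $|\nabla^j\mathrm{II}|\le K_j$ for all $j\ge0$, and $|\iota^*\re\Om|\ge\frac12$.
\item[(c)] $\iota^*\omega=d\sigma$ and $\iota^*\im\Om=d\tau$, where $\sigma$ and $\tau$ are smooth forms whose $L^2$ and $C^2$ norms are at most $Ce^{-cT}$.
\item[(d)] If $(G,h)$ is separated, then $d_M(y,y')\le C\,d_X(\iota y,\iota y')$ whenever $d_X(\iota y,\iota y')\le C^{-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a smooth function $\chi_0:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. On each end of each $L_v$, put $\chi=\chi_0(t-cT)$ and replace $\psi_e$ by $\chi\psi_e$ in \eqref{eq:end}. The end then coincides with $Z(f_e,\phi_e)$ for $t\ge cT+1$. Translate the modified model so that $a$ is unchanged and $\mu$ increases by $Th(v)$.

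Choose $c>0$ so small that, for large $T$, the collar $\{cT\le t\le cT+1\}$ lies over the first third of each internal edge of $T\Gamma$. Over the middle third, the models of the two endpoints then agree, because the phases form a flow and $Z(-f,-\phi)=Z(f,\phi)$. Cut both models over the midpoint and join them. This defines $\iota:M\to X$, which is proper.

The manifold $M$ consists of translates of fixed compact pieces, and of graphs over the cylinders. The graphing functions $\chi\psi_e$ are $O(e^{-t})$ with all derivatives, uniformly in $T$. This gives (a) and the bounds on $\mathrm{II}$. Off the collars $M$ is special Lagrangian, so $|\iota^*\re\Om|=1$ there. On the collars its tangent planes are $O(e^{-cT})$-close to those of a cylinder. This proves (b).

For (c), let $\Psi_e(q)=\int_0^q\psi_e(r)\,dr/r$. This function is holomorphic and vanishes at $q=0$. On the modified end,
\[
(f_e\wedge f_e')\,\Upsilon=\frac{dp}{p}\wedge\frac{dq}{q}
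=d(\chi\psi_e)\wedge\frac{dq}{q}
=d\chi\wedge d\Psi_e=-d(\Psi_e\,d\chi).
\]
So $\Upsilon=d\lambda$, where $\lambda=-(f_e\wedge f_e')^{-1}\Psi_e\,d\chi$ is supported on the collar and is $O(e^{-cT})$ with all derivatives. By \eqref{eq:HK}, we can take
\[
\sigma=-\sin\hat\theta\,\im\lambda,\qquad
\tau=\sin\hat\theta\,\re\lambda\wedge da_3\wedge\dots\wedge da_n
\]
on each collar, and zero elsewhere. The collars have bounded total volume, so (c) follows.

For (d), fix a large $\rho$, take $T$ much larger, and suppose $d_X(\iota y,\iota y')\le1$. If $\pi\iota(y)$ is within $\rho$ of some $Th(v)$, then $y$ and $y'$ lie in a fixed compact part of the translate of $L_v$. The inequality holds there because $L_v$ is embedded. Otherwise $y$ and $y'$ lie on $C^1$-small graphs over the cylinders of edges with a common image. Distinct edges of this kind leave a common vertex in the same direction, so they have distinct values of $e^{i\phi_e}$. Their cylinders are then parallel and a fixed positive distance apart, and the inequality holds again.
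\end{proof}

\section{Perturbing to special Lagrangian}\label{sec:perturb}

Fix $\alpha\in(0,1)$. For a differential form $\gamma$ and a vector field $\xi$ on a Riemannian manifold, put
\[
\norm{\gamma}_d=\norm{\gamma}_{L^2}+\norm{d\gamma}_{C^{0,\alpha}},\qquad
\norm{\xi}=\norm{\xi}_{L^2}+\norm{\xi}_{C^{1,\alpha}} .
\]
Here $d\gamma$ is taken in the sense of distributions, and no norm is weighted.

\begin{thm}\label{thm:main}
Given $X$ and constants $(K_j)_{j\ge0}$, there are $\epsilon,C>0$ with the following property. Let $\iota:M\to X$ be an immersion of an $n$-manifold whose induced metric is complete, and which satisfies $|\nabla^j\mathrm{II}|\le K_j$ and $|\iota^*\re\Om|\ge\frac12$. Suppose that
\[
\iota^*\omega=d\sigma,\qquad \iota^*\im\Om=d\tau,\qquad
\delta:=\norm{\sigma}_d+\norm{\tau}_d\le\epsilon .
\]
Then there is a map $u:M\to\C^n$ with $\norm{u}_{C^{1,\alpha}}\le C\delta$ such that $\iota+u$ parametrizes a smooth immersed special Lagrangian of phase $\hat\theta$.
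\end{thm}

\begin{proof}[Proof of Thm.~\ref{thm:tropical}]
For large $T$, Thm.~\ref{thm:main} applies to the immersion of Prop.~\ref{prop:approx} and gives $\norm{u}_{C^1}\le Ce^{-cT}$. Let $L_T=(\iota+u)(M)$. Since $u$ is bounded, $\iota+u$ is proper. By (a), $d_H(\pi(L_T),T\Gamma)\le C$.

Under the last hypothesis of the theorem, we may take $(G,h)$ separated. If $y$ and $y'$ have the same image under $\iota+u$, then $d_X(\iota y,\iota y')\le|u(y)-u(y')|$, which is small. So (d) gives
\[
d_M(y,y')\le C|u(y)-u(y')|\le C\norm{du}_{C^0}\,d_M(y,y').
\]
For large $T$ this forces $y=y'$, and $L_T$ is embedded.
\end{proof}

It remains to prove Thm.~\ref{thm:main}. All constants below depend only on $X$, $\alpha$ and $(K_j)$. Orient $M$ by the form $\nu=\iota^*\re\Om$, so that $\frac12\mathrm{vol}\le\nu\le\mathrm{vol}$. By completeness and the bounds on $\mathrm{II}$, each point of $M$ has a neighbourhood that is a graph over a ball $B_{2r}$ in its tangent plane, where $r$ and the bounds on all derivatives of the graph are uniform. In these charts, the metric, $\nu$ and $d\iota$ are uniformly bounded with all their derivatives.

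\subsection{Linear analysis}

We use the interior Schauder estimate \cite{DN}, \cite[Ch.~6]{Morrey}, in the following form. Let $\mathcal D$ be a first order elliptic system with smooth coefficients on $B_{2r}$. If $\beta\in L^2$ and $\mathcal D\beta\in C^{0,\alpha}$, then $\beta\in C^{1,\alpha}(B_r)$ and
\begin{equation}\label{eq:Schauder}
\norm{\beta}_{C^{1,\alpha}(B_r)}\le C\big(\norm{\mathcal D\beta}_{C^{0,\alpha}(B_{2r})}+\norm{\beta}_{L^2(B_{2r})}\big).
\end{equation}
The constant depends only on $r$, $\alpha$, the dimensions, the ellipticity constant, and bounds for the coefficients and their derivatives.

\begin{prop}\label{prop:linear}
There is a linear map $\mathcal S$ which assigns, to a $1$-form $\gamma_1$ and an $(n-1)$-form $\gamma_2$ of finite $\norm{\cdot}_d$ norm, a vector field $\xi=\mathcal S(\gamma_1,\gamma_2)$ with
\[
d\xi^\flat=d\gamma_1,\qquad d(\xi\ip\nu)=-d\gamma_2,\qquad
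\norm{\xi}\le C_0\big(\norm{\gamma_1}_d+\norm{\gamma_2}_d\big).
\]
\end{prop}

\begin{proof}
Consider the Hilbert space of vector fields with inner product $\int_M\langle\cdot,\cdot\rangle\,\nu$. Let $\mathcal G$ be the closure of $\{\nabla\varphi:\varphi\in C_c^\infty(M)\}$, and let $\Pi$ be the orthogonal projection onto $\mathcal G$. If $\eta\in\mathcal G$, then $d\eta^\flat=0$, since $\eta^\flat$ is an $L^2$ limit of exact forms. If $\eta\perp\mathcal G$, then $d(\eta\ip\nu)=0$, since $\langle\nabla\varphi,\eta\rangle\,\nu=d\varphi\wedge(\eta\ip\nu)$.

Define $\xi_1$ and $\xi_2$ by $\xi_1^\flat=\gamma_1$ and $\xi_2\ip\nu=-\gamma_2$, and set
\[
\xi=(1-\Pi)\xi_1+\Pi\xi_2 .
\]
Then $\xi-\xi_1\in\mathcal G$ and $\xi-\xi_2\perp\mathcal G$, which gives the two equations. Projections have norm at most one, so
\[
\norm{\xi}_{L^2}\le C\big(\norm{\gamma_1}_{L^2}+\norm{\gamma_2}_{L^2}\big).
\]

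Finally, let $d^*_\nu$ be the formal adjoint of $d$ with respect to $\nu$, so that $d(\xi\ip\nu)=-(d^*_\nu\xi^\flat)\,\nu$. The operator $\mathcal D=d+d^*_\nu$ on differential forms is elliptic, as it has the same symbol as $d+d^*$. The two equations bound $\mathcal D\xi^\flat$ in $C^{0,\alpha}$. Applying \eqref{eq:Schauder} in every chart gives the $C^{1,\alpha}$ bound.
\end{proof}

\subsection{Nonlinear iteration}

We look for $u$ of the form $u=J\,d\iota(\xi)$, where $J$ is multiplication by $i$ and $\xi$ lies in the Banach space of vector fields with $\norm{\xi}<\infty$. Then
\[
\norm{u}_{L^2}+\norm{u}_{C^{1,\alpha}}\le C\norm{\xi}.
\]

\begin{lem}\label{lem:quad}
We have
\begin{align*}
(\iota+u)^*\omega&=d\big(\sigma-\xi^\flat+Q_1(\xi)\big),\\
(\iota+u)^*\im\Om&=d\big(\tau+\xi\ip\nu+Q_2(\xi)\big),
\end{align*}
where $Q_j(0)=0$ and, for $\norm{\xi},\norm{\xi'}\le1$,
\[
\norm{Q_j(\xi)-Q_j(\xi')}_d\le C\big(\norm{\xi}+\norm{\xi'}\big)\norm{\xi-\xi'} .
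\]
\end{lem}

\begin{proof}
Let $\Theta$ be a $k$-form with constant coefficients on $\C^n$, and take components in real linear coordinates. Then $(\iota+u)^*\Theta-\iota^*\Theta$ is a linear combination, with constant coefficients, of the forms
\[
du_{j_1}\wedge\dots\wedge du_{j_l}\wedge d\iota_{j_{l+1}}\wedge\dots\wedge d\iota_{j_k},\qquad 1\le l\le k .
\]
Each of these is the exterior derivative of
\begin{equation}\label{eq:prim}
u_{j_1}\,du_{j_2}\wedge\dots\wedge du_{j_l}\wedge d\iota_{j_{l+1}}\wedge\dots\wedge d\iota_{j_k}.
\end{equation}
For $u\in C^1$ this holds in the sense of distributions, by smooth approximation.

The primitives with $l=1$ add up to the pullback of $u\ip\Theta$ by $\iota$. For $\Theta=\omega$ this pullback is $-\xi^\flat$, because $\omega(J\cdot,\cdot)=-\langle\cdot,\cdot\rangle$. For $\Theta=\im\Om$ it is $\xi\ip\nu$, because $\Om(J\cdot,\dots)=i\,\Om(\cdot,\dots)$.

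Let $Q_1$ and $Q_2$ collect the primitives with $l\ge2$. Regard \eqref{eq:prim} as a multilinear expression in $l$ independent maps $u^1,\dots,u^l$. Its $L^2$ norm is at most $C\norm{u^1}_{L^2}\prod_{s\ge2}\norm{u^s}_{C^1}$. Its exterior derivative involves only first derivatives, and has $C^{0,\alpha}$ norm at most $C\prod_s\norm{u^s}_{C^{1,\alpha}}$. So each $Q_j$ is a finite sum of bounded multilinear maps of degree at least two, from $\norm{\cdot}$ to $\norm{\cdot}_d$, evaluated on the diagonal. Changing one argument at a time gives the estimate.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
Define
\[
\mathcal N(\xi)=\mathcal S\big(\sigma+Q_1(\xi),\ \tau+Q_2(\xi)\big).
\]
By Prop.~\ref{prop:linear}, $\norm{\mathcal N(0)}\le C_0\delta$. By Lemma~\ref{lem:quad}, the Lipschitz constant of $\mathcal N$ on the ball $\norm{\xi}\le2C_0\delta$ is at most $C\delta$. If $\epsilon$ is small, this is at most $\frac12$, so $\mathcal N$ maps the ball to itself and has a fixed point $\xi$. At the fixed point, both right hand sides in Lemma~\ref{lem:quad} vanish. Also $\norm{u}_{C^{1,\alpha}}\le C\delta$, so $\iota+u$ is a $C^{1,\alpha}$ immersion on which $\omega$ and $\im\Om$ are zero.

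Near any point, its image is the graph over its tangent plane of a gradient $\nabla\varphi$, where $\varphi\in C^{2,\alpha}$ has small Hessian and solves $\im\det(I+iD^2\varphi)=0$. This equation is elliptic, so $\varphi$ is smooth \cite[\S III.2]{HL}.
\end{proof}

\end{document}
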